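\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf A short proof of the classification of scattered linear sets
of pseudoregulus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\Ft{\mathbb F_{q^t}}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Lunardon, Marino, Polverino and Trombetti proved that the scattered
$\F_q$--linear sets of pseudoregulus type of $PG(2n-1,q^t)$ ($n\geq 2$,
$t\geq 3$) fall into $\varphi(t)/2$ orbits under the collineation group,
and they described the projections of subgeometries which produce them.
We give a short, self-contained proof of both results. The classification
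comes from three applications of one elementary lemma on additive maps,
and the description by projections then follows from a change of
coordinates.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} linear set, pseudoregulus, semilinear map,
subgeometry

\section{Introduction}

Linear sets of pseudoregulus type are among the basic examples of maximum
scattered linear sets, and they occur in the study of semifields
\cite{MPT,LMPT} and of translation hyperovals \cite{DV}. They were
considered in $PG(3,q^3)$ in \cite{MPT}, in $PG(2n-1,q^3)$ in \cite{LV},
and in $PG(2n-1,q^t)$ by Lunardon, Marino, Polverino and Trombetti in
\cite{LMPT}. The word {\it pseudoregulus} is due to Freeman \cite{Fr}.

The main result of \cite{LMPT} (Theorems 3.11--3.13 there) concerns the
case $n\geq 2$ and has three parts. Whenever a linear set of pseudoregulus
type is a projection of a subgeometry $PG(tn-1,q)$, the center is spanned
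by $t-2$ suitable director spaces of a Desarguesian spread. Every such
linear set is defined by the graph of a semilinear map. Finally, for
$t\geq 3$ these linear sets form $\varphi(t)/2$ orbits under the
collineation group, $\varphi$ being Euler's function.

The proof in \cite{LMPT} takes the three parts in this order. The linear
set is lifted to a subgeometry by the theorem of \cite{LP}. Two director
spaces are constructed by intersecting conjugate subspaces, they are
compared by means of \cite[Theorem 3]{LV}, and the configuration is
projected back. The uniqueness of the pseudoregulus is deduced from the
bound of Blokhuis and Lavrauw \cite{BL}. A later generalization by
Napolitano, Polverino, Zini and Zullo \cite{NPZZ} is also set in the
framework of projections and director spaces.

We show that none of these tools is needed. The two transversal spaces
present the subspace defining the linear set as the graph of an additive
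map. The lines of the pseudoregulus say that this map sends points to
points, and such a map is semilinear (Theorem \ref{thm:graph}). The lemma
behind this last step also determines the transversal spaces and separates
the orbits (Theorems \ref{thm:construction} and \ref{thm:equiv}). This
gives the classification (Theorem \ref{thm:class}) without leaving
$PG(2n-1,q^t)$. In Section \ref{sec:proj} we read off the center of any
projection from the graph (Theorem \ref{thm:proj}).

The statements, and the construction by semilinear maps, are those of
\cite{LMPT}, where the construction is adapted from \cite{LaMPT}. Lemma
\ref{lem:scalar} is classical, and its computation appears within the
proof of \cite[Theorem 3.7]{LMPT}. Corollary \ref{cor:semi} is a form of
the known description of the stabilizer of a Desarguesian spread (see
\cite{VdV}). Lines of weight $t$ in $PG(3,q^t)$ are computed in
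coordinates in \cite[Theorem 2.6]{LaMPT2}. The closest argument to ours is
that of Csajb\'ok and Zanella for the projective line
\cite[Theorem 2.3]{CZ}, where pseudoregulus type is defined by a formula
and not by a family of lines. For $q>2$ they write the linear set as a
graph, recognize a monomial by the theorem of Carlitz and McConnel, and
use the cyclic coordinates that we adopt in Section \ref{sec:proj}. What
is new here, to our knowledge, is that for $n\geq 2$ semilinearity follows
at once from the definition, so that the projection theorem becomes a
consequence of the algebraic description instead of the way to reach it.

\section{Preliminary results}\label{sec:prelim}

Throughout, $q$ is a prime power, $n,t\geq 2$, and
$m=(q^{nt}-1)/(q^t-1)$ is the number of points of $PG(n-1,q^t)$. Spans
$\la\,\cdot\,\ra$ are taken over $\Ft$. We write $G=Gal(\Ft:\F_q)$. This
group is cyclic of order $t$, and $\sigma\in G$ is a generator exactly
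when $Fix(\sigma)=\F_q$. Automorphisms act on $\Ft^n$ coordinatewise. An
additive map $f$ is {\it $\sigma$--semilinear}, or has {\it companion
automorphism} $\sigma$, if $f(\lambda x)=\lambda^\sigma f(x)$ for all
$\lambda$ and $x$.

\begin{lemma}\label{lem:scalar}
Let $X$ be an $\Ft$--vector space of dimension at least $2$, and let
$g:X\to X$ be an additive map with $g(x)\in\la x\ra$ for all $x$. Then $g$
is multiplication by a scalar. In particular, if $g$ is
$\sigma$--semilinear, then $g=0$ or $\sigma=1$.
\end{lemma}

\begin{proof}
Write $g(x)=c_xx$ for $x\neq 0$. If $x$ and $y$ are independent, then
$c_{x+y}(x+y)=c_xx+c_yy$ gives $c_x=c_y$. Two dependent non-zero vectors
are both independent of a third one, so $c_x$ is constant.
\end{proof}

\begin{cor}\label{cor:semi}
Let $f:X\to Y$ be an $\F_q$--linear bijection between $\Ft$--vector spaces
of dimension at least $2$, with $f(\la x\ra)=\la f(x)\ra$ for all $x$.
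Then $f$ is $\sigma$--semilinear for some $\sigma\in G$.
\end{cor}

\begin{proof}
For $\lambda\in\Ft$, Lemma \ref{lem:scalar} shows that
$y\mapsto f(\lambda f^{-1}(y))$ is multiplication by a scalar, which we
call $\lambda^\sigma$. Thus $f(\lambda x)=\lambda^\sigma f(x)$ for all
$x$. This identity makes $\sigma$ additive, multiplicative and trivial on
$\F_q$.
\end{proof}

\subsection{Linear sets}

An $\F_q$--subspace $U$ of dimension $k$ of an $\Ft$--vector space $V$
defines the {\it $\F_q$--linear set}
$L_U=\{\la u\ra: u\in U\setminus\{0\}\}$ of $PG(V)$, of {\it rank} $k$.
The {\it weight} of a subspace $PG(W)$ is $\dim_{\F_q}(U\cap W)$. The set
$L_U$ is {\it scattered} if its points have weight $1$, that is, if it has
$(q^k-1)/(q-1)$ points. In that case a subspace of weight $i$ contains
exactly $(q^i-1)/(q-1)$ points of $L_U$. Hence, for a scattered linear set
of rank $k$, the weights are the same for every $k$--dimensional defining
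subspace, and they are preserved by collineations.

\subsection{Subgeometries and Desarguesian spreads}

The following notions are used only in Section \ref{sec:proj}. A {\it
subgeometry} $\Sigma\simeq PG(tn-1,q)$ of
$\Sigma^*=PG(V^*)=PG(tn-1,q^t)$ is a linear set $L_S$, where $S$ is the
$\F_q$--span of an $\Ft$--basis of $V^*$. A collineation fixing $\Sigma$
pointwise fixes the frame given by this basis, so it is induced by a field
automorphism acting on the coordinates, and this automorphism lies in $G$.
These collineations therefore form a cyclic group of order $t$. Let $\Psi$
be any generator of it.

If $\Theta$ is an $(n-1)$--dimensional subspace whose images
$\Theta^{\Psi^i}$ span $\Sigma^*$, then
$$\cD(\Theta)=\{\la P,P^\Psi,\dots,P^{\Psi^{t-1}}\ra\cap\Sigma:\
P\in\Theta\}$$
is called a {\it Desarguesian $(t-1)$--spread} of $\Sigma$, and the
subspaces $\Theta^{\Psi^i}$ are its {\it director spaces} (see
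\cite{Segre} and \cite[Section 2]{LMPT}).

\section{Linear sets of pseudoregulus type in $PG(2n-1,q^t)$}
\label{sec:class}

Let $\Lambda=PG(V)=PG(2n-1,q^t)$. We recall \cite[Definition 3.1]{LMPT}.

\begin{defin}\label{def:pseudo}
A scattered $\F_q$--linear set $L$ of $\Lambda$ of rank $tn$ is of {\it
pseudoregulus type} when there is a set $\cP$ of $m$ mutually skew lines
such that
\begin{itemize}
\item[(i)] each line of $\cP$ has weight $t$ in $L$;
\item[(ii)] among the $(n-1)$--dimensional subspaces which miss $L$,
exactly two meet every line of $\cP$.
\end{itemize}
The set $\cP$ is a {\it pseudoregulus} associated with $L$, and the two
subspaces in (ii) are its {\it transversal spaces}.
\end{defin}

An $(n-1)$--dimensional subspace $T$ has $m$ points. So, if $T$ meets all
the lines of a set $\cP$ of $m$ mutually skew lines, then
\begin{equation}\label{eq:count}
\mbox{each point of $T$ is on a line of $\cP$, and each such line meets
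$T$ just once.}
\end{equation}

Take coordinates $V=\Ft^n\times\Ft^n$, and put $E_1=PG(\Ft^n\times 0)$ and
$E_2=PG(0\times\Ft^n)$. For a generator $\sigma$ of $G$, let
$$U_\sigma=\{(x,x^\sigma):x\in\Ft^n\},\qquad L_\sigma=L_{U_\sigma},$$
and let $\cP_\sigma$ be the set of the lines
$s_x=PG(\la x\ra\times\la x^\sigma\ra)$, $x\neq 0$. The projectivity
$\iota$ induced by $(x,y)\mapsto(y,x)$ interchanges $E_1$ and $E_2$, and
it maps $L_\sigma$ and $\cP_\sigma$ to $L_{\sigma^{-1}}$ and
$\cP_{\sigma^{-1}}$.

\begin{remark}\label{rem:coord}
Let $V=U_1\oplus U_2$ and let $f:U_1\to U_2$ be a $\sigma$--semilinear
bijection. Choose a basis of $U_1$ and take its image under $f$ as a basis
of $U_2$. In these coordinates the graph $\{x+f(x):x\in U_1\}$ is
$U_\sigma$, and the lines $\la x,f(x)\ra$ form $\cP_\sigma$. So the linear
sets $L_{\rho,f}$ of \cite{LMPT}, defined by the graphs of the maps
$\rho f$ with $\rho\in\Ft^*$, are the projective images of the sets
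$L_\sigma$.
\end{remark}

We begin with the geometry of these examples.

\begin{theorem}\label{thm:construction}
The linear set $L_\sigma$ is of pseudoregulus type, with pseudoregulus
$\cP_\sigma$ and transversal spaces $E_1$ and $E_2$. Every line outside
$\cP_\sigma$ has weight at most $2$. Hence, for $t\geq 3$, the set
$L_\sigma$ determines $\cP_\sigma$ and the pair $\{E_1,E_2\}$.
\end{theorem}

\begin{proof}
For $x\neq 0$ we have $\lambda(x,x^\sigma)\in U_\sigma$ exactly when
$\lambda^\sigma=\lambda$, so $L_\sigma$ is scattered of rank $tn$. The
line $s_x$ depends only on $\la x\ra$, and $s_x\cap s_y=\emptyset$ for
independent $x,y$. Thus $\cP_\sigma$ consists of $m$ mutually skew lines.
The vectors of $U_\sigma$ on $s_x$ are the $(y,y^\sigma)$ with
$y\in\la x\ra$, so $s_x$ has weight $t$. Any other line through two points
of $L_\sigma$ is spanned by $(x,x^\sigma)$ and $(y,y^\sigma)$ with $x,y$
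independent. It has weight $2$, because $a(x,x^\sigma)+b(y,y^\sigma)$ lies
in $U_\sigma$ exactly when $a^\sigma=a$ and $b^\sigma=b$.

Clearly $E_1$ and $E_2$ miss $L_\sigma$ and meet every $s_x$. Let $T$ be
any $(n-1)$--dimensional subspace meeting every $s_x$. If $T$ contained
points $\la(x,0)\ra$ and $\la(0,y^\sigma)\ra$, then (\ref{eq:count})
applied to $\la(x,y^\sigma)\ra$ would give $y\in\la x\ra$. Then
$s_x\subseteq T$, against (\ref{eq:count}). So, applying $\iota$ if
necessary, we may assume $T\cap E_2=\emptyset$. Then $T$ is the graph of a
linear map $h$ of $\Ft^n$, and $h(x)\in\la x^\sigma\ra$ by
(\ref{eq:count}). By Lemma \ref{lem:scalar} the
$\sigma^{-1}$--semilinear map $x\mapsto h(x)^{\sigma^{-1}}$ is zero, that
is, $T=E_1$.
\end{proof}

The same lemma decides when two of the examples are equivalent.

\begin{theorem}\label{thm:equiv}
Let $\sigma$ and $\omega$ be generators of $G$. A collineation of
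$\Lambda$ maps $L_\sigma$ to $L_\omega$ if and only if
$\omega=\sigma^{\pm1}$.
\end{theorem}

\begin{proof}
The identity and $\iota$ give the ``if'' part. For the converse we may
assume $t\geq 3$, since for $t=2$ there is only one generator. By Theorem
\ref{thm:construction}, a collineation mapping $L_\sigma$ to $L_\omega$
preserves $\{E_1,E_2\}$. Composing it with $\iota$ and replacing $\omega$
by $\omega^{-1}$ if necessary, we may assume that it fixes $E_1$ and
$E_2$. It is then induced by $(x,y)\mapsto(A(x),B(y))$, where $A$ and $B$
are semilinear bijections with the same companion automorphism. For
$x\neq 0$ the point $\la(A(x),B(x^\sigma))\ra$ is in $L_\omega$, so
$B(x^\sigma)\in\la A(x)^\omega\ra$. Hence Lemma \ref{lem:scalar} applies
to the bijection
$$x\mapsto A^{-1}\big(B(x^\sigma)^{\omega^{-1}}\big).$$
Its companion automorphism is $\sigma\omega^{-1}$, because $Aut(\Ft)$ is
abelian. Therefore $\sigma=\omega$.
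\end{proof}

Next we show that there are no other examples.

\begin{theorem}\label{thm:graph}
Let $L=L_U$, with $\dim_{\F_q}U=tn$, be of pseudoregulus type, with
pseudoregulus $\cP$ and transversal spaces $PG(U_1)$ and $PG(U_2)$. Then
$V=U_1\oplus U_2$, and there are a generator $\sigma$ of $G$ and a
$\sigma$--semilinear bijection $f:U_1\to U_2$ such that
$$U=\{x+f(x):x\in U_1\},\qquad
\cP=\{\la x,f(x)\ra:x\in U_1\setminus\{0\}\}.$$
Thus $U=U_\sigma$ and $\cP=\cP_\sigma$ in suitable coordinates.
\end{theorem}

\begin{proof}
As $U\cap U_2=0$, we have $V=U\oplus U_2$ over $\F_q$. So for each
$x\in U_1$ there is a unique $f(x)\in U_2$ with $x+f(x)\in U$. The map $f$
is $\F_q$--linear, and it is bijective because $U\cap U_1=0$.

By (\ref{eq:count}), a point $\la x\ra$ of $PG(U_1)$ lies on a line
$PG(W)$ of $\cP$. Let $\la y\ra$ be the point of this line in $PG(U_2)$.
The line has weight $t$, so $W=(U\cap W)\oplus\la y\ra$ over $\F_q$. Hence
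$f$ maps $\la x\ra$ into $\la y\ra$, and so onto it. By Corollary
\ref{cor:semi}, $f$ is $\sigma$--semilinear for some $\sigma\in G$.

Take $x\in U_1\setminus U_2$, so that $u=x+f(x)\neq 0$. If
$\lambda^\sigma=\lambda$, then $\lambda u=\lambda x+f(\lambda x)\in U$,
and $\lambda\in\F_q$ because $L$ is scattered. So $\sigma$ generates $G$.
On $U_1\cap U_2$ the map $f$ is $x\mapsto -x$, which is linear, and since
$\sigma\neq 1$ this forces $U_1\cap U_2=0$. Thus $V=U_1\oplus U_2$, the
graph of $f$ has dimension $tn$ and equals $U$, and the line of $\cP$
through $\la x\ra$ is $\la x,f(x)\ra$. The last assertion is Remark
\ref{rem:coord}.
\end{proof}

The group $G$ has $\varphi(t)$ generators, and for $t\geq 3$ none of them
is its own inverse. So Theorems \ref{thm:construction}, \ref{thm:equiv}
and \ref{thm:graph} give the classification.

\begin{theorem}\label{thm:class}
Let $n\geq 2$ and $t\geq 3$. The $\F_q$--linear sets of pseudoregulus type
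of $PG(2n-1,q^t)$ form exactly $\varphi(t)/2$ orbits under the
collineation group. The orbits are represented by the sets
$$\{\la(x,x^{q^k})\ra:x\in\Ft^n\setminus\{0\}\},\qquad
1\leq k<t/2,\quad \gcd(k,t)=1.$$
\end{theorem}

\section{Projections of subgeometries}\label{sec:proj}

Let $\Sigma=L_S$, $\Sigma^*$ and $\Psi$ be as in Section
\ref{sec:prelim}, and let $\Lambda=PG(V)$ be a $(2n-1)$--dimensional
subspace of $\Sigma^*$. Let $\Gamma=PG(K)$ be an
$(n(t-2)-1)$--dimensional subspace disjoint from $\Sigma$ and from
$\Lambda$ (empty if $t=2$), and let $\pi:V^*\to V$ be the linear
projection with kernel $K$. The map $\pi$ is injective on $S$, and the
{\it projection} of $\Sigma$ from $\Gamma$ to $\Lambda$ is the linear set
$L=L_{\pi(S)}$, of rank $tn$. We now obtain
\cite[Theorem 3.11]{LMPT} together with its converse
\cite[Theorem 3.9]{LMPT}.

\begin{theorem}\label{thm:proj}
The projection $L$ is of pseudoregulus type if and only if
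\begin{equation}\label{eq:center}
\Gamma=\la\Theta,\Theta^\tau,\dots,\Theta^{\tau^{t-3}}\ra,
\end{equation}
where $\Theta$ is a director space of a Desarguesian $(t-1)$--spread of
$\Sigma$ and $\tau=\Psi^k$ with $\gcd(k,t)=1$. Moreover, if $\cP$ is a
pseudoregulus associated with $L$, then
$$\cD_L=\{\la\Gamma,s\ra\cap\Sigma:s\in\cP\}$$
is a Desarguesian $(t-1)$--spread, and $\Theta$ can be chosen among its
director spaces.
\end{theorem}

\begin{proof}
Let $L$ be of pseudoregulus type, with pseudoregulus $\cP$. By Theorem
\ref{thm:graph}, applied to $U=\pi(S)$, there are coordinates on $V$ with
$\pi(S)=U_\sigma$ and $\cP=\cP_\sigma$. The $\F_q$--subspace
$$S_\sigma=\{(x,x^\sigma,\dots,x^{\sigma^{t-1}}):x\in\Ft^n\}$$
has dimension $tn$, and it spans $(\Ft^n)^t$ since distinct automorphisms
are linearly independent. Send $v\in S$ to
$(x,x^\sigma,\dots,x^{\sigma^{t-1}})$, where $\pi(v)=(x,x^\sigma)$. This
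$\F_q$--linear bijection $S\to S_\sigma$ maps an $\Ft$--basis to an
$\Ft$--basis, so it extends to an isomorphism, by which we identify $V^*$
with $(\Ft^n)^t$. Now
$$\pi(x_0,x_1,\dots,x_{t-1})=(x_0,x_1)$$
holds on $S$, and hence everywhere. Writing $\Theta_i$ for the subspace
given by the $i$--th factor $\Ft^n$ (indices modulo $t$), we get
$\Gamma=\la\Theta_2,\dots,\Theta_{t-1}\ra$.

The collineation $\tau$ induced by
$(x_0,\dots,x_{t-1})\mapsto(x_{t-1}^\sigma,x_0^\sigma,\dots,x_{t-2}^\sigma)$
fixes $\Sigma$ pointwise and maps $\Theta_i$ to $\Theta_{i+1}$. So it
generates the same group as $\Psi$, and (\ref{eq:center}) holds with
$\Theta=\Theta_2$. Finally, let $P=\la(x,0,\dots,0)\ra\in\Theta_0$. Each
of $\la\Gamma,s_x\ra$ and $\la P,P^\tau,\dots,P^{\tau^{t-1}}\ra$ meets
$\Sigma$ in the points given by the vectors
$(y,y^\sigma,\dots,y^{\sigma^{t-1}})$ with $0\neq y\in\la x\ra$. Thus
$\cD_L=\cD(\Theta_0)$, and $\Theta$ is one of its director spaces.

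Conversely, assume (\ref{eq:center}). The collineation $\tau$ is induced
by a $\sigma$--semilinear map $g$ of order $t$ whose fixed vectors form
$S$, where $\sigma$ generates $G$. Put $PG(W)=\Theta^{\tau^{-2}}$. Then
$$V^*=W\oplus g(W)\oplus K,\qquad
K=g^2(W)\oplus\dots\oplus g^{t-1}(W).$$
The vectors $w+g(w)+\dots+g^{t-1}(w)$, $w\in W$, are distinct and fixed by
$g$. There are $q^{tn}$ of them, so they form $S$. Hence
$V=\pi(W)\oplus\pi(g(W))$, and $\pi(S)$ is the graph of the
$\sigma$--semilinear bijection $\pi(w)\mapsto\pi(g(w))$ between the two
summands. By Remark \ref{rem:coord} and Theorem \ref{thm:construction},
$L$ is of pseudoregulus type.
\end{proof}

\end{document}
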